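# On product structure for planar graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every planar graph is a subgraph of the strong product of a graph of treewidth 3, a path and a triangle. Dujmović, Joret, Micek, Morin and Wood asked whether treewidth 2 is enough for planar graphs of bounded degree, if the triangle may be replaced by a clique of bounded size. We show that it is not, even for maximum degree 3.

## 1 Introduction

How much simpler does the structure of a graph become once its degrees are bounded? For graphs of bounded treewidth the gain is dramatic. Ding and Oporowski [2] showed that every graph $G$ is contained in $T\boxtimes K_k$ for some tree $T$, where $k$ depends only on the treewidth and maximum degree of $G$. Here $\boxtimes$ is the strong product, and *contained in* means isomorphic to a subgraph of.

For planar graphs, the product structure theorem [4] says that each one is contained in $H\boxtimes P\boxtimes K_3$, where $P$ is a path and $H$ has treewidth at most 3. The same paper shows that enlarging the clique does not reduce the treewidth needed, but its examples rely on vertices of large degree. Dujmović, Joret, Micek, Morin and Wood [5] proved that for planar graphs of maximum degree 5, no fixed clique size allows $H$ to be a tree. They left the remaining case open.

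**Question 1** ([5]). *Is every planar graph of maximum degree $\Delta$ contained in $H\boxtimes P\boxtimes K_k$, where $H$ has treewidth at most 2, $P$ is a path, and $k$ depends only on $\Delta$?*

We answer this in the negative for every $\Delta\ge 3$.

**Theorem 2.** *For every positive integer $k$, some planar graph of maximum degree 3 is not contained in $H\boxtimes P\boxtimes K_k$ for any path $P$ and any graph $H$ of treewidth at most 2.*

The proof uses only that balls in $P\boxtimes K_k$ grow linearly, so it applies to any second factor with a fixed linear bound on its growth (see Lemma 2.4). Our examples have tower-type size. We do not know how fast $k$ must grow with the number of vertices.

Dujmović, Hickingbotham, Morin and Wood [3, Theorem 4] recently proved a general upper bound. For every graph $X$ and every $\Delta$ there is a $k$ such that every $X$-minor-free graph of maximum degree at most $\Delta$ is contained in some $H\boxtimes P\boxtimes K_k$ with $\operatorname{tw}(H)\le3$. To our knowledge, the best previous lower bound in this setting was the value 2 from [5]. Theorem 2 closes the gap.

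To state this precisely, let $t(\mathcal G)$ be the least $t$ with the following property: for every $\Delta$ there is a $k$ such that every graph in $\mathcal G$ of maximum degree at most $\Delta$ is contained in some $H\boxtimes P\boxtimes K_k$ with $\operatorname{tw}(H)\le t$.

**Corollary 3.** *Let $\mathcal G$ be a proper minor-closed class. Then $t(\mathcal G)=3$ if $\mathcal G$ contains all planar graphs, and $t(\mathcal G)\le1$ otherwise.*

The first case follows from Theorem 2 and [3]. In the second, $\mathcal G$ has bounded treewidth [6], so [2] applies.

Our method has parallels in the work of Blanco, Cook, Hatzel, Hilaire, Illingworth and McCarty [1] on tree decompositions whose trees are minors. They attach trees whose widths lie on very different scales. A decomposition of small width can disturb only a few branches of each tree, and this pins the decomposition to the graph. They then use *reflected-trees*, which are pairs of complete binary trees glued along their leaves, to accumulate many obstructions at one vertex.

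Both steps have loose analogues here. Our graph consists of nested variants of reflected-trees with rapidly increasing widths. The widths pin separators near the roots of the trees, and the nesting forces too many separators to pass near the same roots. The main new ingredient is to turn the construction sideways at each level, so that separators are pinned in both directions. The use of large binary trees of small diameter against product structure is from [5]. Our "crosses" imitate the standard bramble in a grid (see [8]).

The next section gives a fuller plan of the proof.

## 2 Preliminaries

Graphs are finite, logarithms have base 2, and *random* means uniformly random. A vertex set is *connected* if it is non-empty and induces a connected subgraph. We often identify a subgraph with its vertex set. In $H\boxtimes Z$, distinct vertices $(a,z)$ and $(a',z')$ are adjacent when in each coordinate they are equal or adjacent.

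The following definition records what we need from a product.

**Definition 2.1.** An *$H$-labelling* of a graph $G$ assigns a non-empty set $\lambda(v)\subseteq V(H)$ to each $v\in V(G)$, so that $\lambda(Y):=\bigcup_{v\in Y}\lambda(v)$ is connected in $H$ whenever $Y$ is connected in $G$. For $a\in V(H)$, let
$$X_a:=\{v\in V(G): a\in\lambda(v)\}.$$
The labelling is *$c$-thin* if

- $|\lambda(v)|\le c$ for every $v\in V(G)$, and
- for every $a\in V(H)$ and integer $r\ge0$, each ball of radius $r$ in $G$ contains at most $c(r+1)$ vertices of $X_a$.

Theorem 2 is the negation of the first statement below. We show that the first implies the second, and then refute the second.

**Conjecture 2.2.** *For some $k$, every planar graph of maximum degree at most 3 is contained in a product $H\boxtimes P\boxtimes K_k$ with $P$ a path and $\operatorname{tw}(H)\le2$.*

**Conjecture 2.3.** *For some $c$, every planar graph of maximum degree at most 6 has a $c$-thin $H$-labelling with $\operatorname{tw}(H)\le2$.*

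Section 3 builds the counterexample. It also shows that a random root-to-leaf path in certain binary forests meets only $O(\log s)$ of any $s$ sets $X_a$, on average. In Section 4 we use treewidth 2 to find $N$ nested separators, with pairwise disjoint sets of at most two labels each, that all cut a fixed proportion of these paths. For large $N$ this is a contradiction.

We first give the reduction.

**Lemma 2.4.** *For every planar graph $G$ of maximum degree at most 6, there is a planar graph $G^\circ$ of maximum degree at most 3 with the following property. If $G^\circ$ is contained in $H\boxtimes Z$, and every ball of radius $r$ in $Z$ has at most $k(r+1)$ vertices for all $r\ge 0$, then $G$ has a $6k$-thin $H$-labelling.*

*Proof.* Fix a plane drawing of $G$. Replace each vertex $v$ of degree $d\ge4$ by a $d$-cycle $C_v$, attaching one edge to each vertex of the cycle in the order given by the drawing. For the other vertices put $C_v=\{v\}$. This defines $G^\circ$.

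Suppose $G^\circ\subseteq H\boxtimes Z$, and let $\lambda(v)$ be the projection of $C_v$ to $H$. Projection preserves connectedness, so $\lambda$ is an $H$-labelling, and $|\lambda(v)|\le6$.

Fix $u\in V(G)$ and $x\in C_u$. If $v$ is within distance $r$ of $u$, then all of $C_v$ is within distance $4r+3$ of $x$. For each $a\in V(H)$, at most $k(4r+4)$ vertices within that distance of $x$ have first coordinate $a$. The sets $C_v$ are disjoint, so at most $4k(r+1)$ such vertices $v$ lie in $X_a$. ∎

We use the treewidth of $H$ only through the next lemma, which is a standard consequence of elimination orderings. Given a rooted tree on $V(H)$ and a vertex $y$, let $D_y$ consist of $y$ and its descendants, and put
$$R_y:=\{v\in V(G):\lambda(v)\subseteq D_y\}.$$
Thus $R_z\subseteq R_y$ when $z\in D_y$, distinct children of $y$ have disjoint sets $R_z$, and $R_y$ avoids $X_a$ when $a\notin D_y$. If $y$ is the root, then $R_y=V(G)$.

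**Lemma 2.5.** *Let $\lambda$ be an $H$-labelling of $G$ with $\operatorname{tw}(H)\le2$, and let $a_0\in V(H)$. There is a tree $T$ on $V(H)$, rooted at $a_0$, and there are sets $\partial y\subseteq V(H)$ such that the following hold for every $y$.*

- **(T1)** *$\partial y$ consists of at most two proper ancestors of $y$, and includes the parent of $y$ if $y\ne a_0$.*
- **(T2)** *If $z\in D_y$, then $\partial z\subseteq D_y\cup\partial y$.*
- **(T3)** *If a connected set $Y\subseteq V(G)$ meets $R_y$ and avoids $X_a$ for all $a\in\partial y$, then $Y\subseteq R_y$.*
- **(T4)** *If $Y$ as in (T3) also avoids $X_y$, then $Y\subseteq R_z$ for some child $z$ of $y$.*

*Proof.* After adding edges, we may assume that $H$ is connected, chordal and $K_4$-free. Lexicographic breadth-first search from $a_0$ orders $V(H)$ so that the earlier neighbours of each $y\neq a_0$ form a non-empty clique [7]. Let $\partial y$ be this clique, and let its last vertex $y^-$ be the parent of $y$. Put $\partial a_0=\varnothing$. Then $\partial y\subseteq\{y^-\}\cup\partial y^-$, which gives (T1) and (T2) by induction.

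Every edge of $H$ joins some $z$ to a member of $\partial z$. Hence every edge leaving $D_y$ ends in $\partial y$, and no edge joins $D_z$ to $D_{z'}$ for distinct children $z,z'$ of $y$. Since $\lambda(Y)$ is connected, (T3) and (T4) follow. ∎

We write $B_y:=X_y\cup\bigcup_{a\in\partial y}X_a$. This is a union of at most three of the sets $X_a$.

## 3 Construction

We define a sequence of *gadgets*. Each has four disjoint paths on $L$ vertices, called its *top*, *bottom*, *left* and *right sides*. The vertices of the sides are its *ports*. They are numbered $1,\dots,L$, from left to right on the top and bottom sides, and from top to bottom on the other two.

**Definition 3.1.** Fix $n\ge2$ and powers of two $w_0,\dots,w_{n-1}\ge2$. Put $L:=(w_0\cdots w_{n-1})^2$.

The gadget of *level $n$* is the $L\times L$ grid, with a new pendant port at each end of each row and each column. Consecutive ports on the same side are then made adjacent.

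For $i<n$, the gadget $Q$ of *level $i$* is built from $w_i$ copies $Q^1,\dots,Q^{w_i}$ of the gadget of level $i+1$, called its *blocks*.

- For $j<w_i$, identify the bottom side of $Q^j$ with the top side of $Q^{j+1}$, respecting the numbering. The top side of $Q^1$ is the left side of $Q$, and the bottom side of $Q^{w_i}$ is the right side of $Q$.
- List the left ports of $Q^1$, then those of $Q^2$, and so on. Split this list into $L$ consecutive groups of size $w_i$. Add a complete binary tree on each group, with the group as its leaves in order. These $L$ trees form the *top forest* of $Q$. Join consecutive roots to form the top side of $Q$.
- Do the same with the right ports of the blocks to obtain the *bottom forest* and the bottom side of $Q$.

Let $G$ be the gadget of level 0.

```
            o-------o-------o-------o        top side
           / \     / \     / \     / \       top forest
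         +---------------+---------------+
  left   |      Q^1      |      Q^2      |   right
  side   |  (transposed) |  (transposed) |   side
         +---------------+---------------+
           \ /     \ /     \ /     \ /       bottom forest
            o-------o-------o-------o        bottom side
```

*Figure 1: The recursive step, drawn with four ports per side and two blocks.*

From now on, a gadget means one of the copies occurring in the construction of $G$. The *subgadgets of depth $d$* of $Q$ are obtained by passing to a block $d$ times.

**Lemma 3.2.** *The graph $G$ is planar and has maximum degree at most 6. Each vertex belongs to at most two gadgets of any one level.*

*Proof.* Inductively, a gadget has a plane drawing in a square, with its sides along the corresponding edges of the square. Reflect each block in its main diagonal, place the blocks next to each other, and draw the forests above and below them, as in Figure 1.

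Every vertex has degree at most 4 when it is created. Only ports are changed later. A port either gains a parent in a forest or is identified with one other port, and then it stops being a port. The first operation adds one neighbour. The second adds at most two, because the paths along the two sides are identified too. Both assertions follow. ∎

The construction is symmetric under reflection in the horizontal or vertical axis. Either reflection acts on the blocks as the other one, and the vertical reflection also reverses their order.

We next define the *rows* and *columns* of a gadget $Q$, together called its *lines*. At level $n$ they are the rows and columns of the grid, extended to the ports. At smaller levels they are defined as follows.

- A row of $Q$ is obtained by choosing a column of $Q^1$ and taking the union of its copies in all the blocks.
- A column of $Q$ is obtained by choosing a block and a row of that block, and adding the two paths in the forests of $Q$ from the ends of that row to the roots.

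A *cross* is the union of a row and a column. A random cross is formed from a random row and a random column, chosen independently.

The following facts are immediate by induction. Each row joins left and right ports with the same number, and each number occurs for equally many rows. The analogous statement holds for columns. Finally, every row of $Q$ meets every column of $Q$, since there is a block in which they contain a column and a row respectively. So crosses are connected, and any two crosses of the same gadget meet.

For the rest of this section, fix a $c$-thin $H$-labelling of $G$. The next lemma says that one label can seriously affect only a bounded number of blocks, however many blocks there are.

**Lemma 3.3.** *For every gadget $Q$ of level $i<n$ and every $a\in V(H)$,*
$$\sum_{j=1}^{w_i}\Pr(\text{a random cross of }Q^j\text{ meets }X_a)\le500c.$$

*Proof.* The *frame* of a gadget is the union of its two forests, or the whole gadget if it has level $n$. We first bound the distances between frames.

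At each of the four corners of a gadget, the ends of the two adjacent sides are at distance at most $2+\sum_{h=0}^{n-1}\log w_h\le L$. Indeed, at level $n$ the distance is 2. At any other level we can descend a tree and then use a corner of the first or last block. So the ports of a gadget lie on a closed walk of length at most $8L$, and any two of them are at distance at most $4L$.

Every vertex of a frame is within distance $L$ of a port of its gadget, and every block has a port in the frame. By induction on $d$, the frames of all subgadgets of $Q$ of depth $d$ are within distance $5(d+1)L$ of a fixed port of $Q$. Thinness and Lemma 3.2 now give
$$\sum_{Q'\text{ of depth }d}|X_a\cap\operatorname{frame}(Q')|\le12c(d+1)L.\tag{1}$$

Consider a random row, or a random column, of $Q^j$. Its recursive definition uses lines of certain subgadgets. Let $Q'$ be a subgadget of $Q^j$ that has depth $d$ in $Q$. Rows and columns alternate in the recursion, and a column uses just one of at least two blocks. So $Q'$ is used with probability at most $2^{-\lfloor(d-1)/2\rfloor}$. Given that it is used, its line is a random row or a random column.

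Our line is a union of pieces, one in the frame of each subgadget used. The piece is the whole line at level $n$. At other levels it consists of two tree paths for a column, and is empty for a row. Given that $Q'$ is used, each vertex of its frame lies in its piece with probability at most $1/L$.

Summing over the two lines of a cross and over $j$, and applying (1), the sum in the lemma is at most
$$24c\sum_{d\ge1}(d+1)2^{-\lfloor(d-1)/2\rfloor}=432c.\qquad∎$$

A random column of $Q$ consists of two tree paths and a random row of a random block. By Lemma 3.3, this middle row meets $X_a$ with probability at most $500c/w_i$. So for large $w_i$, a label that cuts many columns must do so in the forests. We now limit how many labels can do this.

A *collar* is a collection of $m$ disjoint complete binary trees in $G$, all of the same height $h\le m$, whose roots form a path in $G$. A *ray* is a root-to-leaf path in one of these trees.

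**Lemma 3.4.** *Let $\rho$ be a random ray of a collar, and let $A\subseteq V(H)$ with $1\le|A|\le s$. Then*
$$\sum_{a\in A}\Pr(\rho\text{ meets }X_a)\le c(\log s+4).$$

*Proof.* The collar lies in a ball of radius $m-1+h\le2m-1$, so it contains at most $2cm$ vertices of each $X_a$. The vertex of $\rho$ at depth $\ell$ is uniform among $m2^\ell$ vertices. Its expected number of labels from $A$ is therefore at most $2cs2^{-\ell}$, and also at most $c$. Finally,
$$\sum_{\ell\ge0}\min\{c,\,2cs2^{-\ell}\}\le c(\log s+4).\qquad∎$$

All our collars arise in the following way. Suppose the ports of a side are the roots of $L$ disjoint complete binary trees of height $h$, where $2^h$ divides $w_0\cdots w_{n-1}$. Then $L/2^h$ is an integer and is at least $h$. So the whole forest is a collar, and so are any $L/2^h$ consecutive trees. In particular, each forest of a gadget is a collar, as is the part of that forest attached to any one block.

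## 4 Counterexample to Conjecture 2.3

Fix a positive integer $c$. We choose the parameters in the following order.

1. Let $w_0\ge3000c$ be a power of two, and put $p:=1/(12w_0)$.
2. Choose a positive integer $N$ with $pN/2>c(\log(2N)+4)$. Put $n:=2N+2$, $\eta:=p/(8N)$ and $\varepsilon:=\eta^2/8$.
3. Let $w_1\ge500c/\varepsilon$ be a power of two.
4. For $i=1,\dots,n-2$, put $b_i:=\lceil1500cw_i/\varepsilon\rceil$. Choose a positive integer $s_i$, and then a power of two $w_{i+1}$, such that
$$6cw_i(\log s_i+4)\le\varepsilon s_i\qquad\text{and}\qquad w_{i+1}\ge(b_i+1)^{s_i}/\eta.$$

In particular, for $1\le i\le n-2$,
$$500c/w_i\le\varepsilon\qquad\text{and}\qquad500cw_i/w_{i+1}\le\varepsilon.\tag{2}$$

Let $G$ be given by Definition 3.1. Throughout this section, assume for a contradiction that $G$ has a $c$-thin $H$-labelling with $\operatorname{tw}(H)\le2$. We begin by pinning one label to a forest.

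**Lemma 4.1.** *There are a gadget $Q$ of level 0 or 1, a forest of $Q$, and a label $a_0$ such that a random ray of this forest meets $X_{a_0}$ with probability at least $p$.*

*Proof.* Apply Lemma 2.5 with any root, and choose $y$ as deep as possible so that $R_y$ contains a cross of $G$. Every cross of $G$ meets $R_y$. By (T4) and the choice of $y$, every cross meets $B_y$. Hence either every column or every row of $G$ meets $B_y$.

In the first case, some $X_{a_0}$ meets a random column of $Q:=G$ with probability at least $1/3$. By Lemma 3.3, it meets the middle row of that column with probability at most $500c/w_0\le1/6$.

In the second case, some $X_{a_0}$ meets a random row of $G$ with probability at least $1/3$. So for some block $Q$ of $G$, it meets a random column of $Q$ with probability at least $1/(3w_0)=4p$. It meets the middle row with probability at most $500c/w_1\le\varepsilon\le2p$.

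In both cases, $X_{a_0}$ meets one of the two rays of the column with probability at least $2p$. ∎

Fix $Q$ and $a_0$ as in Lemma 4.1. By symmetry, we may assume that the forest is the top forest of $Q$. Fix a tree $T$ from Lemma 2.5, now rooted at $a_0$.

A vertex $y$ of $T$ *holds* a gadget $S$ if a random cross of $S$ is contained in $R_y$ with probability at least $1-\varepsilon$. A *successor* of $S$ is a block of the first block of $S$.

The next lemma is the heart of the proof. It says that on passing to a typical successor, we can replace all the labels of the current separator.

**Lemma 4.2.** *Let $S$ be a gadget of level $i$, where $1\le i\le n-2$, and suppose that $y$ holds $S$. For all but a fraction $3\eta$ of the successors $S'$ of $S$, some proper descendant $y'$ of $y$ holds $S'$ and satisfies $\partial y'\cap\partial y=\varnothing$.*

*Proof.* Write $w=w_i$, $w'=w_{i+1}$, $b=b_i$ and $s=s_i$. For $1\le j\le w$ and $1\le t\le w'$, let $S_{j,t}$ be the $t$-th block of the $j$-th block of $S$. The successors of $S$ are the gadgets $S_{1,t}$.

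Each row of $S$ is built from rows of $S_{1,t},\dots,S_{w,t}$ for a single $t$, which we call its *type*. The type of a random row is uniform.

Let $C$ be a random cross of $S$. Choose $z_0\in D_y$ as deep as possible subject to
$$\Pr(C\subseteq R_{z_0})\ge1-\eta.$$
Such a vertex exists because $y$ holds $S$ and $\varepsilon\le\eta$. We will descend $s$ further steps from $z_0$, following the gadget $S_{1,t}$.

Say that a vertex $x$ of $T$ *spoils* the type $t$ if
$$\sum_{j=1}^{w}\ \sum_{a\in\{x\}\cup\partial x}\Pr(\text{a random cross of }S_{j,t}\text{ meets }X_a)>\varepsilon.$$
By Lemma 3.3, applied to each block of $S$, the sum of the left side over all $t$ is at most $1500cw$. So $x$ spoils at most $b$ types.

**Claim 4.2.1.** *For each $x\in V(T)$ there is a set $F(x)$ of at most $b+1$ children of $x$ with the following property. If $x$ does not spoil $t$, and $R_x$ contains a row of $S_{1,t}$, then some member of $F(x)$ holds $S_{1,t}$.*

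*Proof.* The types not spoiled by $x$ form at most $b+1$ intervals. For such an interval $I$, let $U_I$ be the union of all crosses of the gadgets $S_{1,t}$, $t\in I$, that avoid $B_x$. For each $t\in I$, these make up a fraction at least $1-\varepsilon>1/2$ of the crosses of $S_{1,t}$.

We check that $U_I$ is connected. Crosses of the same gadget meet. If $t,t+1\in I$, then the bottom side of $S_{1,t}$ is the top side of $S_{1,t+1}$. More than half of its ports lie on crosses of $S_{1,t}$ that avoid $B_x$, and the same is true for $S_{1,t+1}$. So some port lies on one cross of each kind.

If $U_I$ meets $R_x$, then (T4) gives a child $z$ of $x$ with $U_I\subseteq R_z$. This child holds $S_{1,t}$ for every $t\in I$, and we put it in $F(x)$. Finally, if $t\in I$ and $R_x$ contains a row of $S_{1,t}$, then $U_I$ does meet $R_x$, because every cross of $S_{1,t}$ meets that row. ⌟

Put $W_0:=\{z_0\}$ and $W_{\ell+1}:=\bigcup_{x\in W_\ell}F(x)$. Call a type $t$ *good* if

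- **(G1)** some row of $S$ of type $t$ is contained in $R_{z_0}$;
- **(G2)** a random row of type $t$ is contained in $R_y$ with probability at least $1-\eta/8$; and
- **(G3)** no vertex of $W_0\cup\dots\cup W_{s-1}$ spoils $t$.

**Claim 4.2.2.** *At most $3\eta w'$ types are not good.*

*Proof.* By the choice of $z_0$, at most $\eta w'$ types fail (G1). Since $y$ holds $S$, Markov's inequality shows that at most $(8\varepsilon/\eta)w'=\eta w'$ types fail (G2). The number failing (G3) is at most
$$b\sum_{\ell=0}^{s-1}(b+1)^\ell<(b+1)^s\le\eta w'.\qquad ⌟$$

Fix a good type $t$. By (G1), $R_{z_0}$ contains a row of $S_{1,t}$. The same is true of $R_x$ for any $x$ that holds $S_{1,t}$. So (G3) lets us apply Claim 4.2.1 repeatedly. We obtain $z_1,\dots,z_s$ such that each $z_\ell\in W_\ell$ is a child of $z_{\ell-1}$ and holds $S_{1,t}$.

We show that $y':=z_s$ satisfies the lemma. Suppose instead that there is a label $a\in\partial z_s\cap\partial y$. By (T1), $a\notin D_y$. By (T2), $a$ therefore belongs to $\partial z_\ell$ for each $1\le\ell\le s$. This set also contains $z_{\ell-1}\in D_y$, and has size at most two. Hence
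$$\partial z_\ell=\{a,z_{\ell-1}\}\qquad\text{for }1\le\ell\le s.\tag{3}$$

Let $M$ be a random row of $S$ of type $t$, and put $Y:=M\cup C$. This set is connected, since $M$ meets the column of $C$. Let $E$ be the expected number of the sets $X_{z_0},\dots,X_{z_{s-1}}$ that $Y$ meets.

**Claim 4.2.3.** $E\ge\eta s/2$.

*Proof.* By the choice of $z_0$, we have $C\not\subseteq R_{z_1}$ with probability greater than $\eta$. Since $M$ contains a random row of $S_{1,t}$, it meets $R_{z_s}$ with probability at least $1-\varepsilon$. By (G2) and the assumption that $y$ holds $S$, we have $Y\subseteq R_y$ with probability at least $1-\eta/8-\varepsilon$. So all three events occur with probability at least $\eta-\eta/8-2\varepsilon\ge\eta/2$.

Suppose they occur. Then $Y$ avoids $X_a$, because $Y\subseteq R_y$. For $1\le\ell\le s$ we have $R_{z_s}\subseteq R_{z_\ell}\subseteq R_{z_1}$, so $Y$ meets $R_{z_\ell}$ without being contained in it. By (T3) and (3), $Y$ meets $X_{z_{\ell-1}}$. Thus $Y$ meets all $s$ sets. ⌟

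**Claim 4.2.4.** $E\le4\varepsilon s$.

*Proof.* We split $Y$ into four portions and bound the contribution of each.

The first consists of the tree paths in the forests of $S$ and of its blocks. There are $2w$ of these in $M$, another $2w$ in the row of $C$, and two in the column of $C$. Each is a random ray of a fixed collar. By Lemma 3.4 they contribute at most
$$(4w+2)c(\log s+4)\le6cw(\log s+4)\le\varepsilon s.$$

The second is the rest of $M$, which consists of a random row of each $S_{j,t}$. None of $z_0,\dots,z_{s-1}$ spoils $t$, so this contributes at most $\varepsilon s$.

The third is the rest of the row of $C$. In each of the $w$ blocks of $S$, it is a random row of a random block. By Lemma 3.3 and (2), it contributes at most $sw\cdot500c/w'\le\varepsilon s$.

The fourth is the rest of the column of $C$, which is a random row of a random block of $S$. By Lemma 3.3 and (2), it contributes at most $s\cdot500c/w\le\varepsilon s$. ⌟

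The last two claims are incompatible, since $4\varepsilon=\eta^2/2<\eta/2$. So $\partial z_s\cap\partial y=\varnothing$ for every good type, and Claim 4.2.2 completes the proof. ∎

Iterating Lemma 4.2 produces more separators than a collar can accommodate.

**Lemma 4.3.** *The graph $G$ has no $c$-thin $H$-labelling with $\operatorname{tw}(H)\le2$.*

*Proof.* We continue with the assumed labelling, and with $Q$, $a_0$ and $T$ as above. Choose a random block $S_0$ of $Q$. For $j=1,\dots,N$, choose a random successor $S_j$ of $S_{j-1}$. The levels of $S_0,\dots,S_{N-1}$ lie between 1 and $2N=n-2$. The sequence is determined by its last term $S_N$.

The root $y_0:=a_0$ holds $S_0$. Call $S_N$ *successful* if there are $y_1,\dots,y_N$ such that each $y_j$ is a proper descendant of $y_{j-1}$, holds $S_j$, and satisfies $\partial y_j\cap\partial y_{j-1}=\varnothing$. Applying Lemma 4.2 at each step shows that $S_N$ is successful with probability at least $1-3N\eta$.

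Now take the top forest of $Q$, together with the top forests of the first blocks of all possible gadgets $S_0,\dots,S_{N-1}$. The left side of a gadget is the top side of its first block, so these forests fit together. They form $L$ complete binary trees of a common height $h$, rooted at the top ports of $Q$. Here $2^h$ is a product of distinct terms of $w_0,\dots,w_{n-1}$. The leaves, in order, are the left sides of the possible gadgets $S_N$, one after another. So each of these sides is the leaf set of a collar of $L/2^h$ consecutive trees.

Let $\rho$ be the ray of the combined forest that ends at a random left port of $S_N$. It begins with a random ray of the top forest of $Q$, so it meets $X_{a_0}$ with probability at least $p$. Hence we can fix a successful $S_N$ such that, conditional on this choice, $\rho$ meets $X_{a_0}$ with probability at least $p-3N\eta$. Fix corresponding vertices $y_1,\dots,y_N$. Now $\rho$ is a random ray of the collar belonging to $S_N$.

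Since $y_N$ holds $S_N$, a random left port of $S_N$ lies in $R_{y_N}$ with probability at least $1-\varepsilon$. So $\rho$ meets both $X_{a_0}$ and $R_{y_N}$ with probability at least
$$p-3N\eta-\varepsilon\ge p/2.$$
Suppose that it meets both. For each $1\le j\le N$, the set $R_{y_j}$ contains $R_{y_N}$ and avoids $X_{a_0}$. By (T3), $\rho$ then meets $X_a$ for some $a\in\partial y_j$.

The sets $\partial y_1,\dots,\partial y_N$ are pairwise disjoint. Indeed, (T2) and $\partial y_j\cap\partial y_{j-1}=\varnothing$ give $\partial y_j\subseteq D_{y_{j-1}}$. For $i<j$, the set $\partial y_i$ avoids $D_{y_i}\supseteq D_{y_{j-1}}$ by (T1).

Their union $A$ has at most $2N$ elements, so Lemma 3.4 gives
$$\frac{pN}{2}\le\sum_{a\in A}\Pr(\rho\text{ meets }X_a)\le c(\log(2N)+4).$$
This contradicts the choice of $N$. ∎

It remains to combine this with the reduction from Section 2.

**Theorem 2.** *For every positive integer $k$, some planar graph of maximum degree 3 is not contained in $H\boxtimes P\boxtimes K_k$ for any path $P$ and any graph $H$ of treewidth at most 2.*

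*Proof.* Let $G$ be the graph of this section for $c:=12k$. By Lemma 3.2, it is planar and has maximum degree at most 6. Let $G^\circ$ be the planar graph of maximum degree 3 constructed from it in Lemma 2.4.

Suppose that $G^\circ$ is contained in $H\boxtimes P\boxtimes K_k$, with $P$ a path and $\operatorname{tw}(H)\le2$. A ball of radius $r$ in $P\boxtimes K_k$ has at most $k(2r+1)\le2k(r+1)$ vertices. By Lemma 2.4, $G$ has a $12k$-thin $H$-labelling, contrary to Lemma 4.3. ∎
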